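\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\B}{\textsf{B}}
\newcommand{\wt}{\textsf{wt}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RJ}{\overline{J}}

\title{Cacti, elliptic curves and Berenstein--Kirillov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a new relation in the Berenstein--Kirillov group and in its symplectic analogue, and show that it does not follow from the cactus and braid relations, which imply all relations known so far. It holds on the normal crystals of every semisimple Lie algebra whose Dynkin diagram contains $A_3$. The proof uses a family of genus one curves preserved by birational lifts of the crystal involutions. As an application, we obtain a faithful action of the affine Weyl group of type $A_3^{(1)}$ on the set of semistandard tableaux of all shapes with entries at most $4$. For a simple Lie algebra not of type $B_3$, $C_3$ or $F_4$, we conclude that the cactus and braid relations are complete if and only if the rank is at most two.
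\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{cactus group} entered the theory of crystals with the work of Henriques and Kamnitzer \cite{HK}. For a complex semisimple Lie algebra $\g$, the cactus group $J_\g$ has one generator $s_J$ for each connected sub-diagram $J$ of the Dynkin diagram. Halacheva showed that it acts on every normal $\g$-crystal, with $s_J$ acting as the partial Sch\"utzenberger--Lusztig involution $\xi_J$ \cite{Ha,HKRW}. The involutions $\xi_i$ attached to single nodes also satisfy the braid relations of the Weyl group \cite{Ka}. Hence the action factors through the \emph{reduced cactus group} $\RJ_\g$, the quotient of $J_\g$ by those relations \cite{Ha}. We write $\BK_\g$ for the group generated by the $\xi_J$ acting on all normal crystals at once. There is an epimorphism
\[
\pi_\g:\RJ_\g\longrightarrow \BK_\g ,
\]
and this paper is about whether it is an isomorphism.

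For $\g=\mathfrak{sl}(n,\C)$, the group $\BK_\g$ is the group $\BK_n$ of Berenstein and Kirillov \cite{KB}, generated by the Bender--Knuth involutions $t_1,\dots,t_{n-1}$. The braid relations amount here to their relation $(t_1t_2)^6=1$. Chmutov, Glick and Pylyavskyy proved that the other known relations follow from the cactus relations, and asked whether further ones exist \cite[Remark 1.9]{CGP}. For $\g=\mathfrak{sp}(2n,\C)$, one gets the symplectic Berenstein--Kirillov group $\BK^{C_n}$ of Azenhas, Tarighat Feller and Torres \cite{ATT}. They showed that it is a quotient of the symplectic cactus group and listed ten families of relations. Eight are consequences of the cactus relations, and two are equivalent to the braid relations. They too ask whether there are others. Berenstein, Greenstein and Li pose the corresponding problem for quantum group modules in all types \cite[Problem 1.7]{BGL}. Recently Frieden, Pylyavskyy and Rybnikov \cite{FPR} studied the additional relations that hold on rectangular tableaux. For arbitrary shapes we know of no earlier relation that fails in $\RJ_\g$.

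We find one. Suppose that the nodes $1,2,3$ form a sub-diagram of type $A_3$, with middle node $2$. We prove in Theorem \ref{th:relation} that
\begin{equation}\label{eq:main}
(\xi_{[1,2]}\,\xi_3)^6=1
\end{equation}
on every normal $\g$-crystal, and in Theorem \ref{th:independent} that $s_{[1,2]}s_3$ has infinite order in $\RJ_\g$. An equivalent form of \eqref{eq:main} is $(t_2\xi_3)^6=1$, which may be compared with the classical relation $(t_2\xi_1)^6=1$. In Bender--Knuth generators it reads
\begin{equation}\label{eq:mainBK}
(t_3t_2t_1t_2t_1t_3t_2t_1)^6=1 .
\end{equation}
This answers the questions of \cite{CGP} and \cite{ATT}: both $\BK_n$ and $\BK^{C_n}$ satisfy a new relation for every $n\ge4$ (Corollary \ref{cor:AC}).

The proof occupies Sections \ref{sec:lifts}--\ref{sec:relation}. We lift $t_1$, $t_2$ and $\xi_3$ to birational maps. Such lifts, and the potential that they preserve, come from the theory of geometric crystals \cite{BKa,NY,BFPS}; we verify all that we need of them. The new observation is that these three maps preserve a second function, and that the common level sets are curves of genus one. On these curves $(t_1t_2)^3$ and its conjugates act as point reflections, and a product of three point reflections is again one. This last device is familiar from Poncelet's theorem and from QRT maps \cite{Du}.

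In Section \ref{sec:affine} we show that \eqref{eq:main} is the only relation missing among $\xi_1,\xi_2,\xi_3$ and $\xi_{[1,2]}$. These four involutions generate the affine Weyl group of type $A_3^{(1)}$, extended by a diagram automorphism (Theorem \ref{th:affine}). In Section \ref{sec:faithful} we treat rank two and deduce that, for simple $\g$ not of type $B_3$, $C_3$ or $F_4$, the map $\pi_\g$ is an isomorphism exactly when $\g$ has rank at most two (Theorem \ref{th:classification}). We do not settle these three types, and we do not obtain a presentation of the whole group $\BK_\g$ in rank three or more.

\section{Basics}\label{sec:basics}

Let $I$ be the Dynkin diagram of $\g$ and $W$ its Weyl group, with simple reflections $r_i$. For a connected sub-diagram $J\subseteq I$, let $W^J$ be the parabolic subgroup and $w_0^J$ its longest element. Let $\theta_J$ be the automorphism of $J$ given by $\alpha_{\theta_J(j)}=-w_0^J\alpha_j$. We refer to \cite{BS} for crystals. Operators are composed from right to left.

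\subsection{Normal crystals and the cactus group}

A crystal is \emph{normal} if it is a disjoint union of highest weight crystals $\B(\lambda)$. Keeping only the arrows labeled in $J$ gives a normal crystal of type $J$. On each of its components, $\xi_J$ is the involution that exchanges the highest and lowest weight elements and satisfies $e_{\theta_J(j)}\xi_J=\xi_Jf_j$ for $j\in J$. It acts on weights by $w_0^J$. For a single node, $\xi_i(b)$ is $f_i^d(b)$ or $e_i^{-d}(b)$, according to the sign of $d=\varphi_i(b)-\varepsilon_i(b)$.

\begin{definition}[\cite{Ha,HKRW}]\label{def:cactus}
The \emph{cactus group} $J_\g$ is generated by elements $s_J$, for $J\subseteq I$ connected, subject to
\begin{enumerate}
\item $s_J^2=1$;
\item $s_Js_{J'}=s_{J'}s_J$ if $J$ and $J'$ are disjoint and not joined by an edge;
\item $s_Js_{J'}s_J=s_{\theta_J(J')}$ if $J'\subseteq J$.
\end{enumerate}
The \emph{reduced cactus group} $\RJ_\g$ is its quotient by the relations $(s_is_j)^{m_{ij}}=1$, where $m_{ij}$ is the order of $r_ir_j$.
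\end{definition}

On any normal crystal, $s_J\mapsto\xi_J$ is an action of $J_\g$ \cite{Ha,HKRW}, and $r_i\mapsto\xi_i$ is an action of $W$ \cite[Section 7]{Ka}. We let $\BK_\g$ be the group of permutations of $\bigsqcup_\lambda\B(\lambda)$ generated by the $\xi_J$, and define $\pi_\g:\RJ_\g\to\BK_\g$ by $s_J\mapsto\xi_J$.

\begin{remark}\label{re:levi}
A word in the $\xi_{J'}$ with $J'\subseteq J$ is trivial in $\BK_\g$ if and only if it is trivial on all normal crystals of type $J$. Indeed, every highest weight crystal of type $J$ occurs in the restriction of some $\B(\lambda)$, as the component of the highest weight element.
\end{remark}

We compute on words by the \emph{signature rule}. Replace each letter $a$ by $+^{\varphi_i(a)}-^{\varepsilon_i(a)}$, and repeatedly bracket and erase the factors $-+$. Then $f_i$ acts on the letter with the rightmost unbracketed $+$, and $e_i$ on the letter with the leftmost unbracketed $-$. A semistandard tableau is read along rows, from the bottom row to the top. We write tableaux row by row, from the top, separating rows by slashes.

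\subsection{Bender--Knuth generators}

On semistandard tableaux one has
\[
\xi_{[1,i]}=t_1(t_2t_1)\cdots(t_i\cdots t_1)
\]
by \cite[Section 2]{KB}. In particular
\begin{equation}\label{eq:t}
t_1=\xi_1,\qquad t_2=\xi_1\xi_{[1,2]}\xi_1,\qquad t_3=\xi_{[1,2]}\xi_{[1,3]}\xi_{[1,2]}\xi_1 .
\end{equation}
For $n\ge4$, the symplectic Bender--Knuth involutions $t_1^{C_n},t_2^{C_n},t_3^{C_n}$ of \cite{ATT} are defined by the same formulas. From \eqref{eq:t} we get $t_1t_2t_1=\xi_{[1,2]}$ and $t_3t_2t_1=\xi_{[1,2]}\xi_{[1,3]}$. Since $\xi_{[1,3]}\xi_1\xi_{[1,3]}=\xi_3$, it follows that
\begin{equation}\label{eq:word}
(t_3t_2)(t_1t_2t_1)(t_3t_2t_1)=\xi_{[1,2]}\xi_3=t_1(t_2\xi_3)t_1 .
\end{equation}
Only the cactus relations were used, so the corresponding identities hold in $J_\g$.

\section{Gelfand--Tsetlin patterns and birational lifts}\label{sec:lifts}

In this section and the next, $\g=\mathfrak{sl}(4,\C)$.

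\subsection{Piecewise-linear formulas}

We identify a semistandard tableau with entries at most $4$ with its Gelfand--Tsetlin pattern
\[
\begin{array}{ccccccc}
\lambda_1&&\lambda_2&&\lambda_3&&\lambda_4\\
&x_1&&x_2&&x_3&\\
&&y_1&&y_2&&\\
&&&v&&&
\end{array}
\]
whose rows are the shapes formed by the entries at most $4$, $3$, $2$ and $1$. Let $\mu_i$ be the number of entries equal to $i$. By \cite{KB}, the involutions $t_1$ and $t_2$ change one row each:
\begin{equation}\label{eq:PLt}
\begin{aligned}
t_1:&\quad v\mapsto y_1+y_2-v,\\
t_2:&\quad y_1\mapsto x_1+\max(x_2,v)-y_1,\qquad y_2\mapsto \min(x_2,v)+x_3-y_2 .
\end{aligned}
\end{equation}
The involution $\xi_3$ changes only the row $x$. To describe it, put $d=\mu_3-\mu_4$ and
\[
h_3=x_3-\lambda_4,\qquad h_2=h_3+x_2+x_3-\lambda_3-y_2,\qquad h_1=h_2+x_1+x_2-\lambda_2-y_1 .
\]
Extend this sequence by $h_{j+3}=h_j-d$, and put $m_j=\max(h_j,h_{j+1},h_{j+2})$.

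\begin{lemma}\label{le:PL}
The involution $\xi_3$ is given by $x_j\mapsto x_j+m_{j+1}-m_j$, for $j=1,2,3$.
\end{lemma}

\begin{proof}
The letters $3$ and $4$ of the reading word are
\[
4^{\lambda_4}\mid 3^{x_3}4^{\lambda_3-x_3}\mid 3^{x_2-y_2}4^{\lambda_2-x_2}\mid 3^{x_1-y_1}4^{\lambda_1-x_1}.
\]
Regard this word as a path from height $0$ to height $d$, going up at each $3$ and down at each $4$. Its height after the $3$'s of row $j$ is $h_j$. Since $h_3\ge0$, its maximum is $m_1$. The unbracketed $3$'s are the steps that reach a new maximum. The unbracketed $4$'s are the steps down from a height to which the path never returns.

It suffices to show that $\xi_3$ increases $x_j+\dots+x_3$ by $m_4-m_j$. For $j=1$ this holds because $m_4-m_1=-d$. For $j=2,3$, cut the word after row $j$. The maxima of the path before and after the cut are $M=\max(h_j,\dots,h_3)$ and $M'=\max(h_1,\dots,h_{j-1})$. Thus
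\[
m_1=\max(M,M'),\qquad m_j=\max(M,M'-d).
\]
There are $m_1-M$ unbracketed $3$'s after the cut, and $m_1-M'$ unbracketed $4$'s before it.

If $d\ge0$, the last $d$ unbracketed $3$'s become $4$'s. The number of these before the cut is
\[
\max(0,\,d-m_1+M)=\max(m_4,M)-m_4=m_j-m_4 .
\]
If $d\le0$, the first $-d$ unbracketed $4$'s become $3$'s. The number of these before the cut is
\[
\min(-d,\,m_1-M')=m_4-\max(m_1,M'-d)=m_4-m_j. \qedhere
\]
\end{proof}

\subsection{Birational lifts}

We now regard the ten entries of the pattern as indeterminates, generating a field $K$ over $\C$. The weight becomes
\[
\mu_1=v,\qquad \mu_2=\frac{y_1y_2}{v},\qquad \mu_3=\frac{x_1x_2x_3}{y_1y_2},\qquad \mu_4=\frac{\lambda_1\lambda_2\lambda_3\lambda_4}{x_1x_2x_3}.
\]
Put $\delta=\mu_3/\mu_4$ and
\[
u_3=\frac{\lambda_4}{x_3},\qquad u_2=u_3\,\frac{\lambda_3y_2}{x_2x_3},\qquad u_1=u_2\,\frac{\lambda_2y_1}{x_1x_2}.
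\]
Extend this sequence by $u_{j+3}=\delta u_j$, and put $P_j=u_j+u_{j+1}+u_{j+2}$. Then
\begin{equation}\label{eq:P}
u_4=\frac{x_1}{\lambda_1},\qquad P_{j+3}=\delta P_j,\qquad P_j-P_{j+1}=(1-\delta)u_j .
\end{equation}

\begin{definition}\label{def:lifts}
Define three rational maps as follows, the entries not mentioned being fixed:
\begin{align*}
\hat t_1:&\quad v\mapsto \frac{y_1y_2}{v},\\
\hat t_2:&\quad y_1\mapsto\frac{x_1x_2v}{(x_2+v)\,y_1},\qquad y_2\mapsto\frac{x_3(x_2+v)}{y_2},\\
\hat\xi_3:&\quad x_j\mapsto x_j\,\frac{P_j}{P_{j+1}},\qquad j=1,2,3 .
\end{align*}
\end{definition}

The \emph{tropicalization} of a subtraction-free rational function $f$ is obtained by replacing $(+,\times,\div)$ with $(\min,+,-)$. Its value at an integer point $(n_1,\dots,n_{10})$ is the order of $f(\epsilon^{n_1},\dots,\epsilon^{n_{10}})$ at $\epsilon=0$. So it does not depend on the chosen subtraction-free expression, and it is compatible with composition. The function $P_j$ tropicalizes to $-m_j$. By \eqref{eq:PLt} and Lemma \ref{le:PL}, the maps $\hat t_1,\hat t_2,\hat\xi_3$ therefore tropicalize to $t_1,t_2,\xi_3$ on Gelfand--Tsetlin patterns. In particular, every relation among the lifts holds on tableaux.

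Consider the functions
\begin{align*}
c&=\frac{\lambda_1}{x_1}+\frac{x_3}{\lambda_4},\\
H&=\sum_{j=1}^3\Bigl(\frac{\lambda_j}{x_j}+\frac{x_j}{\lambda_{j+1}}\Bigr)+\sum_{j=1}^2\Bigl(\frac{x_j}{y_j}+\frac{y_j}{x_{j+1}}\Bigr)+\frac{y_1}{v}+\frac{v}{y_2}.
\end{align*}
The second is the usual potential, with one term for each interlacing inequality \cite{BKa,BFPS}.

\begin{lemma}\label{le:invariants}
The maps $\hat t_1,\hat t_2,\hat\xi_3$ are involutions. They act on $\mu_1,\dots,\mu_4$ by the transpositions $(1\,2)$, $(2\,3)$, $(3\,4)$, respectively. Each of them fixes $\lambda_1,\dots,\lambda_4$, $c$ and $H$.
\end{lemma}

\begin{proof}
The action on $\mu$ is read off from the definition; for $\hat\xi_3$, use $P_4=\delta P_1$. The maps $\hat t_1$ and $\hat t_2$ are clearly involutions fixing $c$. For each entry $a$ that they change, the terms of $H$ containing $a$ add up to $\alpha a+\beta/a$, where $\alpha,\beta$ depend only on the other rows, and $a$ is sent to $\beta/(\alpha a)$. So they fix $H$.

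Denote images under $\hat\xi_3$ by primes. We have $\delta'=1/\delta$. Substitution gives
\[
u_j'=\frac{P_4^2\,u_j}{P_jP_{j+1}}=\frac{P_4^2}{1-\delta}\Bigl(\frac1{P_{j+1}}-\frac1{P_j}\Bigr)
\]
for $j=3,2,1$, and hence for all $j$. Summing three consecutive terms, we get $P_j'=P_4^2/(\delta P_j)$. Thus $x_j''=x_j'P_j'/P_{j+1}'=x_j$, and $\hat\xi_3$ is an involution.

Next put
\[
a_1=\frac{x_1}{y_1}+\frac{\lambda_2}{x_2},\qquad a_2=\frac{x_2}{\lambda_3}+\frac{y_2}{x_3},\qquad a_3=\frac{x_3}{\lambda_4}+\frac{\lambda_1}{x_1}=c ,
\]
and call the two summands of $a_j$, in this order, $p_j$ and $q_j$. For $j=1,2,3$ we have
\[
\frac{q_j}{p_j}=\frac{u_j}{u_{j+1}},\qquad p_j'=p_j\frac{P_j}{P_{j+1}},\qquad q_j'=q_j\frac{P_{j+2}}{P_{j+1}} .
\]
By \eqref{eq:P}, $P_{j+1}(a_j'-a_j)=(1-\delta)(p_ju_j-q_ju_{j+1})=0$. So $\hat\xi_3$ fixes each $a_j$. It then fixes
\[
H=\Bigl(1+\frac{y_1}{\lambda_2}\Bigr)a_1+\Bigl(1+\frac{\lambda_3}{y_2}\Bigr)a_2+a_3+\frac{y_1}{v}+\frac{v}{y_2}. \qedhere
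\]
\end{proof}

\section{An invariant curve of genus one}\label{sec:curve}

Let $\widehat G$ be the group generated by $\hat t_1,\hat t_2,\hat\xi_3$, which we also view as automorphisms of $K$. Put
\[
k=\C(\lambda_1,\dots,\lambda_4,\mu_1,\mu_2,\mu_3),\qquad K_0=k(c,H),\qquad x=x_2 .
\]
Note that $\mu_4\in k$. By Lemma \ref{le:invariants}, $\widehat G$ maps $K_0$ to itself.

\begin{proposition}\label{pr:curve}
We have $K=K_0(x,\eta)$ with $\eta^2=D(x)$, where $x$ is transcendental over $K_0$ and $D\in K_0[x]$ is a separable polynomial of degree four. Thus $K$ is the function field of a geometrically irreducible curve of genus one over $K_0$.
\end{proposition}

\begin{proof}
Put
\[
\nu=\mu_1\mu_2\mu_3,\qquad \ell(x)=\lambda_1x+\frac{\nu}{\lambda_4},\qquad F(x)=(x+\mu_1)(x+\mu_2)(x+\mu_3).
\]
We have $v=\mu_1$, $y_2=\mu_1\mu_2/y_1$ and $x_3=\nu/(x_1x)$. Hence $c=\ell(x)/(x_1x)$, and $K=k(c,x,y_1)$ has transcendence degree three over $k$. Group the twelve terms of $H$ as $H=c+A+B+R$, where
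\begin{align*}
A&=\frac{y_1}{v}+\frac{v}{y_2}+\frac{y_1}{x_2}+\frac{x_2}{y_2}=\frac{y_1(x+\mu_1)(x+\mu_2)}{\mu_1\mu_2\,x},\\
B&=\frac{x_1}{y_1}+\frac{y_2}{x_3}=\frac{x_1(x+\mu_3)}{\mu_3\,y_1},\\
R&=\frac{x_1}{\lambda_2}+\frac{\lambda_3}{x_3}+\frac{\lambda_2}{x_2}+\frac{x_2}{\lambda_3}=\frac{\ell(x)}{cx}\Bigl(\frac1{\lambda_2}+\frac{\lambda_3x}{\nu}\Bigr)+\frac{\lambda_2}{x}+\frac{x}{\lambda_3}.
\end{align*}
Then $S(x)=x(c+R)$ is a quadratic polynomial over $k(c)$, and
\[
x(A+B)=Hx-S(x),\qquad x^2AB=\frac{\ell(x)F(x)}{c\nu}.
\]
The element $\eta=x(A-B)$ therefore satisfies
\[
\eta^2=D(x):=\bigl(Hx-S(x)\bigr)^2-\frac{4\,\ell(x)F(x)}{c\nu}.
\]
From $\eta$ we recover $A$, and from $A$ we recover $y_1$. So $K=K_0(x,\eta)$. Comparing transcendence degrees, we see that $c,H,x$ are algebraically independent over $k$.

The coefficients of $x^4$ and $x^0$ in $D$ are
\[
\Bigl(\frac{\lambda_1\lambda_3}{c\nu}-\frac1{\lambda_3}\Bigr)^2\qquad\text{and}\qquad\Bigl(\frac{\nu}{c\lambda_2\lambda_4}-\lambda_2\Bigr)^2,
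\]
and both are nonzero. Now regard $D$ as a quadratic polynomial in $H$ over $k(c)[x]$. It is primitive, because its leading coefficient is $x^2$ and $x$ does not divide $D$. Its discriminant $16x^2\ell F/(c\nu)$ is not a square in $k(c,x)$, because $\ell F$ has four distinct roots. So $D$ is irreducible in $k(c)[x,H]$. By Gauss's lemma it is irreducible in $K_0[x]$, and hence separable.
\end{proof}

Put $\zeta=(t_1t_2)^3$ and $\hat\zeta=(\hat t_1\hat t_2)^3$.

\begin{lemma}\label{le:deck}
The automorphism $\hat\zeta$ fixes $K_0(x)$ pointwise and sends $\eta$ to $-\eta$.
\end{lemma}

\begin{proof}
The map $\hat t_1\hat t_2$ fixes the $\lambda_i$, $c$, $H$ and $x$, and permutes the $\mu_i$ by a $3$-cycle. So $\hat\zeta$ lies in the Galois group of the quadratic extension $K/K_0(x)$. It is not the identity, because $\zeta$ is not: on the two standard tableaux of shape $(2,1)$, the map $t_1$ is trivial and $t_2$ is the transposition.
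\end{proof}

\begin{proposition}\label{pr:three}
Let $G=\langle t_1,t_2,\xi_3\rangle\subseteq\BK_4$. If $\zeta_1,\zeta_2,\zeta_3$ are conjugates of $\zeta$ in $G$, then $(\zeta_1\zeta_2\zeta_3)^2=1$.
\end{proposition}

\begin{proof}
By tropicalization, it suffices to prove the same statement for conjugates of $\hat\zeta$ in $\widehat G$. Since $\widehat G$ preserves $K_0$, Lemma \ref{le:deck} shows that such a conjugate is a $K_0$-linear involution of $K$ whose fixed field is $K_0(x')$ for some $x'$. It is therefore an involution of the curve of Proposition \ref{pr:curve} with quotient of genus zero.

Extend scalars to an algebraic closure of $K_0$ and choose an origin, so that the curve becomes an elliptic curve $E$. Every automorphism of the curve $E$ has the form $P\mapsto\phi(P)+T$, with $\phi$ a group automorphism and $T\in E$. For an involution $\phi^2=1$, so $\phi=\pm1$, since the endomorphism ring of $E$ has no zero divisors \cite[Section III.4]{Si}. The quotient by a translation has genus one, so in our case $\phi=-1$. Thus the three conjugates are maps $P\mapsto T_i-P$. Their composite $P\mapsto(T_1-T_2+T_3)-P$ is an involution.
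\end{proof}

\section{A new relation in the Berenstein--Kirillov groups}\label{sec:relation}

In this section and the next, $\g$ is any semisimple Lie algebra whose Dynkin diagram has a sub-diagram of type $A_3$. We label its nodes $1,2,3$, with $2$ in the middle.

\subsection{The relation}

\begin{theorem}\label{th:relation}
On every normal $\g$-crystal, $(\xi_{[1,2]}\xi_3)^6=1$.
\end{theorem}

\begin{proof}
By Remark \ref{re:levi} we may take $\g=\mathfrak{sl}(4,\C)$. Write $q=\xi_{[1,2]}=t_1t_2t_1$. Since $\xi_1=t_1$ and $\xi_2=q\xi_1q$, the group $G$ of Proposition \ref{pr:three} is generated by $\xi_1,\xi_2,\xi_3$ and $q$. Moreover $\zeta=(q\xi_1)^3=q\,\xi_1\xi_2\xi_1$. Hence
\[
q\xi_3=\zeta\sigma,\qquad\text{where }\sigma=\xi_1\xi_2\xi_1\xi_3 .
\]
The element $r_1r_2r_1r_3$ of $W=\mathfrak S_4$ is the $3$-cycle $(1\,3\,4)$. As $r_i\mapsto\xi_i$ is an action of $W$, we have $\sigma^3=1$. Therefore
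\[
(q\xi_3)^3=\zeta\cdot\sigma\zeta\sigma^{-1}\cdot\sigma^2\zeta\sigma^{-2},
\]
and the square of this element is trivial by Proposition \ref{pr:three}.
\end{proof}

\begin{example}
By \eqref{eq:word}, the theorem is equivalent to $(t_2\xi_3)^6=1$. Here is an orbit of $t_2\xi_3$ on tableaux of shape $(4,2,1)$:
\begin{align*}
1334/24/4&\mapsto1222/34/4\mapsto1233/23/4\mapsto1244/33/4\\
&\mapsto1224/23/4\mapsto1223/33/4\mapsto1334/24/4 .
\end{align*}
\end{example}

\subsection{Independence from the cactus and braid relations}

We map $\RJ_\g$ to an extension of a right-angled Coxeter group. For unreduced cactus groups, maps of this kind are due to Mostovoy \cite{Mo} and Yu \cite{Yu}. Here we keep only the Coxeter generators of type $A_2$, so that the braid relations are respected.

\begin{theorem}\label{th:independent}
The element $s_{[1,2]}s_3$ has infinite order in $\RJ_\g$. In particular, $\pi_\g$ is not injective.
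\end{theorem}

\begin{proof}
Write $\Phi_J$ for the root subsystem generated by the simple roots in $J$. Let $\mathcal X$ be the set of subsystems $w\Phi_J$ with $w\in W$ and $J$ of type $A_2$. Let $\Gamma$ be the right-angled Coxeter group with generators $\gamma_X$, $X\in\mathcal X$, in which $\gamma_X$ and $\gamma_Y$ commute when $X$ and $Y$ are orthogonal. The group $W$ acts on $\Gamma$ by permuting the generators.

For connected $J$, put $\gamma_J=\gamma_{\Phi_J}$ if $J$ has type $A_2$, and $\gamma_J=1$ otherwise. We claim that
\[
\Psi(s_J)=\gamma_J\,w_0^J
\]
defines a homomorphism $\RJ_\g\to\Gamma\rtimes W$. In $\Gamma\rtimes W$, the element $\gamma_J$ commutes with $W^J$, which gives relation (1) of Definition \ref{def:cactus}. In the situation of (2), $\Phi_J$ and $\Phi_{J'}$ are orthogonal, so $\gamma_J$ and $w_0^J$ commute with $\gamma_{J'}$ and $w_0^{J'}$. For (3) we may assume $J'\ne J$. Then
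\[
\Psi(s_J)\Psi(s_{J'})\Psi(s_J)=\gamma_J\bigl(\gamma_{\theta_J(J')}\,w_0^{\theta_J(J')}\bigr)\gamma_J .
\]
At least one of $\gamma_J$ and $\gamma_{\theta_J(J')}$ is trivial, and $\gamma_J$ commutes with $W^J$. So this equals $\Psi(s_{\theta_J(J')})$. Finally $\Psi(s_i)=r_i$, so the braid relations hold.

Identify $W^{[1,3]}$ with $\mathfrak S_4$. Denote by $\gamma_{abc}$ the generator attached to the $A_2$ subsystem of $\Phi_{[1,3]}$ on the letters $a,b,c$. Then $\Psi(s_{[1,2]}s_3)=\gamma_{123}\cdot(1\,3\,4)$, whose cube is $\gamma_{123}\gamma_{234}\gamma_{124}$. These three subsystems are distinct, and any two of them share a root, so no two are orthogonal. The three generators thus generate a free product of three groups of order two, in which their product has infinite order.
\end{proof}

\begin{corollary}\label{cor:AC}
For every $n\ge4$, relation \eqref{eq:mainBK} holds in $\BK_n$, and it holds in $\BK^{C_n}$ with $t_i^{C_n}$ in place of $t_i$. In neither case does it follow from the cactus relations and the braid relations. In particular, it does not follow from the relations listed in \cite{KB}, \cite{CGP} or \cite{ATT}.
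\end{corollary}

\begin{proof}
For $n\ge4$, the nodes $1,2,3$ of $A_{n-1}$ and of $C_n$ form a sub-diagram of type $A_3$. Apply \eqref{eq:word} and Theorems \ref{th:relation} and \ref{th:independent}.
\end{proof}

\section{An action of the affine Weyl group}\label{sec:affine}

\subsection{A complete set of relations}

Put
\[
\xi_0=\xi_{[1,2]}\,\xi_3\,\xi_{[1,2]} .
\]
Equivalently $\xi_0=p\,\xi_1p^{-1}$, where $p=t_3t_2t_1$ is promotion. Let $\widetilde{\mathfrak S}_4$ be the affine Weyl group of type $A_3^{(1)}$. Its Coxeter diagram is the $4$-cycle on the generators $r_0,r_1,r_2,r_3$. Let $\tau$ be the diagram automorphism that exchanges $0$ with $3$ and $1$ with $2$.

\begin{theorem}\label{th:affine}
The assignment $r_i\mapsto\xi_i$ for $0\le i\le3$ and $\tau\mapsto\xi_{[1,2]}$ defines an isomorphism
\[
\widetilde{\mathfrak S}_4\rtimes\langle\tau\rangle\;\longrightarrow\;\langle\xi_1,\xi_2,\xi_3,\xi_{[1,2]}\rangle\subseteq\BK_\g .
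\]
In particular, $\widetilde{\mathfrak S}_4$ acts faithfully on the set of semistandard tableaux of all shapes with entries at most $4$, and $\BK_\g$ contains $\mathbb Z^3$.
\end{theorem}

\begin{proof}
Again we may take $\g=\mathfrak{sl}(4,\C)$, so that the target is $G$. Conjugation by $\xi_{[1,2]}$ permutes $\xi_0,\dots,\xi_3$ according to $\tau$. The Coxeter relations among $\xi_1,\xi_2,\xi_3$ hold, and conjugating them gives those among $\xi_0,\xi_1,\xi_2$. The remaining one is
\[
(\xi_0\xi_3)^3=(\xi_{[1,2]}\xi_3)^6=1,
\]
which is Theorem \ref{th:relation}. So we have an epimorphism onto $G$.

The group $\widetilde{\mathfrak S}_4\rtimes\langle\tau\rangle$ acts faithfully by isometries on a Euclidean space of dimension three, with $\tau$ acting as a symmetry of the fundamental alcove. The translations by the root lattice $Q$ form a normal subgroup of finite index. Suppose that the kernel has a nontrivial element. If it is a translation, one of its powers is a nonzero element of $Q$. If it is not, its commutator with a suitable element of $Q$ is a nonzero element of $Q$. Since $\mathfrak S_4$ acts irreducibly on $Q\otimes\mathbb R$, the kernel then contains a finite index subgroup of $Q$, and $G$ is finite. It therefore suffices to show that $G$ has arbitrarily large orbits.

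Suppose that a pattern has $x_3=0$ and $x_2\le\min(\mu_1,\mu_2,\mu_3)$. These conditions are preserved by $t_1$ and $t_2$. By \eqref{eq:PLt}, $t_1$ fixes $y_2$ and $t_2$ sends it to $x_2-y_2$. Hence $\zeta$ sends $y_2$ to $x_2-y_2$, while fixing the row $x$ and the weight.

For $1\le r\le N$, consider the following tableau of shape $(3N-1,N)$ and weight $(N,N,N,N-1)$:
\[
T_r=1^N2^N3^{N-r}4^{r-1}\,/\,3^r4^{N-r}.
\]
For $r\ge2$, the signature rule and the preceding paragraph give
\begin{align*}
T_r&\overset{\xi_3}{\longmapsto}1^N2^N3^{N-r}4^{r-1}\,/\,3^{r-1}4^{N-r+1}\\
&\overset{\zeta}{\longmapsto}1^N2^{N-r+1}3^{N-1}4^{r-1}\,/\,2^{r-1}4^{N-r+1}\\
&\overset{\xi_3}{\longmapsto}1^N2^{N-r+1}3^{N}4^{r-2}\,/\,2^{r-1}4^{N-r+1}
\overset{\zeta}{\longmapsto}T_{r-1}.
\end{align*}
So $T_1,\dots,T_N$ lie in one orbit, and $N$ is arbitrary.
\end{proof}

\subsection{Larger alphabets}

On rectangular tableaux with entries at most $n$, conjugation by promotion produces a Kirillov--Reshetikhin crystal \cite{Sh}, and hence an action of the affine symmetric group, for every $n$. Theorem \ref{th:affine} says that for $n=4$ this group action extends to all shapes. Kirillov and Berenstein \cite{KB} constructed piecewise-linear actions of the affine symmetric group on triangular arrays of every size. The construction given here, by contrast, stops at $n=4$. In general the conjugate of $\xi_1$ by promotion is $\xi_{[1,n-2]}\xi_{n-1}\xi_{[1,n-2]}$, and its braid relation with $\xi_{n-1}$ is the relation considered next.

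\begin{proposition}\label{pr:larger}
For $n\ge5$, we have $(\xi_{[1,n-2]}\,\xi_{n-1})^6\ne1$ in $\BK_n$.
\end{proposition}

\begin{proof}
The involution $\xi_{[1,n-2]}$ is evacuation of the subtableau with entries at most $n-1$. One computes it by reversing the reading word of that subtableau, replacing each letter $a$ by $n-a$, and applying row insertion \cite[Appendix A]{Fu}. For $n=5$, six applications of $\xi_{[1,3]}\xi_4$ give
\begin{align*}
112/23/4&\mapsto234/34/5\mapsto125/23/5\mapsto113/24/3\\
&\mapsto224/35/4\mapsto123/35/5\mapsto114/22/3 ,
\end{align*}
and the last tableau differs from the first. For $n>5$, rename the letters $4,5$ as $n-1,n$. Insertion depends only on the relative order of the letters. So we get the same sequence, except that after each odd step the letters $2,3$ are named $n-3,n-2$.
\end{proof}

\section{Completeness of the cactus and braid relations}\label{sec:faithful}

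\begin{proposition}\label{pr:ranktwo}
If $\g$ is simple of rank at most two, then $\pi_\g$ is an isomorphism.
\end{proposition}

\begin{proof}
In rank one both groups have order two. In rank two, the subgroup $\langle s_1,s_2\rangle$ of $\RJ_\g$ is a quotient of $W$ and is normalized by $s_I$. So $\RJ_\g$ has order at most $2|W|$. The action on weights shows that $\langle\xi_1,\xi_2\rangle$ is isomorphic to $W$. It also shows that $\xi_I$ can lie in this subgroup only if $\xi_I(b)=w_0.b$ for all $b$, where $w_0$ acts through the $\xi_i$. It remains to exclude this.

Since $\varphi_{\theta_I(1)}(\xi_I(b))=\varepsilon_1(b)$, it is enough to find $b$ with $\varepsilon_1(b)=1$ and $\varphi_{\theta_I(1)}(w_0.b)=0$. We use words of length three in the standard crystals
\begin{align*}
A_2:&\quad 1\xrightarrow{1}2\xrightarrow{2}3,\\
C_2:&\quad 1\xrightarrow{1}2\xrightarrow{2}\bar2\xrightarrow{1}\bar1,\\
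G_2:&\quad 1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{1}0\xrightarrow{1}\bar3\xrightarrow{2}\bar2\xrightarrow{1}\bar1 .
\end{align*}
In type $A_2$ take $b=132$. It has weight zero, so $w_0.b=b$, and $\varepsilon_1(b)=1$, $\varphi_2(b)=0$. In types $C_2$ and $G_2$ take $b=1\bar22$ and $b=132$, respectively. In both cases $\varepsilon_1(b)=1$ and $\xi_2(b)=b$, and $w_0.b$ is the last word in the sequence
\begin{align*}
C_2:&\quad 1\bar22\overset{\xi_1}{\longmapsto}1\bar12\overset{\xi_2}{\longmapsto}1\bar1\bar2\overset{\xi_1}{\longmapsto}2\bar1\bar2,\\
G_2:&\quad 132\overset{\xi_1}{\longmapsto}1\bar32\overset{\xi_2}{\longmapsto}1\bar23\overset{\xi_1}{\longmapsto}2\bar1\bar3\overset{\xi_2}{\longmapsto}3\bar1\bar2\overset{\xi_1}{\longmapsto}\bar3\bar1\bar2 .
\end{align*}
Both last words have $\varphi_1=0$, and $\theta_I$ is trivial in these two types.
\end{proof}

\begin{theorem}\label{th:classification}
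Let $\g$ be simple and not of type $B_3$, $C_3$ or $F_4$. Then $\pi_\g:\RJ_\g\to\BK_\g$ is an isomorphism if and only if $\g$ has rank at most two. In particular, the cactus and braid relations present $\BK_n$ if and only if $n\le3$. They present $\BK^{C_n}$ for $n\le2$, and do not for $n\ge4$.
\end{theorem}

\begin{proof}
Every connected Dynkin diagram of rank at least three, other than $B_3$, $C_3$ and $F_4$, has a sub-diagram of type $A_3$. Apply Theorem \ref{th:independent} and Proposition \ref{pr:ranktwo}.
\end{proof}

\section{Open questions and final remarks}

The types $B_3$, $C_3$ and $F_4$ have no sub-diagram of type $A_3$, and we do not know whether $\pi_\g$ is injective for them. Among the symplectic groups, this leaves only $\BK^{C_3}$.

One may also ask whether $\BK_\g$ is presented by the cactus relations, the braid relations and the relations \eqref{eq:main}. Theorem \ref{th:affine} confirms this for one infinite subgroup only. For $\BK_4$ there is a concrete first question. Conjugation by promotion sends $\xi_3\mapsto\xi_2\mapsto\xi_1\mapsto\xi_0$, so we may define $\xi_i=p^{-i}\xi_0\,p^{\,i}$ for all $i\in\mathbb Z$. By Theorem \ref{th:affine}, the product $\xi_i\xi_j$ has order $3$, $2$, $3$ when $|i-j|=1,2,3$, respectively. Is the group generated by all the $\xi_i$ the Coxeter group defined by these relations alone?

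\begin{thebibliography}{99}

\bibitem{ATT} O. Azenhas, M. Tarighat Feller and J. Torres, \emph{Symplectic cacti, virtualization and Berenstein--Kirillov groups}, J. Comb. Algebra 10 (2026), 53--130; arXiv:2207.08446.

\bibitem{BGL} A. Berenstein, J. Greenstein and J.-R. Li, \emph{On cacti and crystals}, arXiv:1803.11330.

\bibitem{BKa} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. 433 (2007), 13--88.

\bibitem{BFPS} B. Brubaker, G. Frieden, P. Pylyavskyy and T. Scrimshaw, \emph{Crystal invariant theory I: Geometric RSK}, arXiv:2112.00524.

\bibitem{BS} D. Bump and A. Schilling, \emph{Crystal Bases: Representations and Combinatorics}, World Scientific, 2017.

\bibitem{CGP} M. Chmutov, M. Glick and P. Pylyavskyy, \emph{The Berenstein--Kirillov group and cactus groups}, J. Comb. Algebra 4 (2020), 111--140.

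\bibitem{Du} J. J. Duistermaat, \emph{Discrete Integrable Systems: QRT Maps and Elliptic Surfaces}, Springer, 2010.

\bibitem{FPR} G. Frieden, P. Pylyavskyy and L. Rybnikov, \emph{The big cactus group, invariant tensors, and rectangular tableaux}, arXiv:2610.24842.

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{Ha} I. Halacheva, \emph{Skew Howe duality for crystals and the cactus group}, arXiv:2001.02262.

\bibitem{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov and A. Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. 169 (2020), 2337--2419.

\bibitem{HK} A. Henriques and J. Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. 132 (2006), 191--216.

\bibitem{Ka} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994), 383--413.

\bibitem{KB} A. N. Kirillov and A. D. Berenstein, \emph{Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux}, Algebra i Analiz 7 (1995), no. 1, 92--152.

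\bibitem{Mo} J. Mostovoy, \emph{The pure cactus group is residually nilpotent}, Arch. Math. 113 (2019), 229--235.

\bibitem{NY} M. Noumi and Y. Yamada, \emph{Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions}, Adv. Stud. Pure Math. 40 (2004), 371--442.

\bibitem{Sh} M. Shimozono, \emph{Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties}, J. Algebraic Combin. 15 (2002), 151--187.

\bibitem{Si} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{Yu} R. Yu, \emph{Linearity of generalized cactus groups}, J. Algebra 635 (2023), 256--270.

\end{thebibliography}

\end{document}
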